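\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\TNS}{\mathcal{T\!N\!S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
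\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Universality of tensor network varieties]{Universality of tensor network varieties:\\ nets of matrices, rings and their boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor networks, matrix product states, orbit closures, border bond dimension}
\subjclass[2020]{15A69, 81P45, 14L30, 68Q17}

\begin{document}

\begin{abstract}
We prove that every affine algebraic set is a linear section of a triangular tensor network variety with one physical dimension equal to $3$. It is also a linear section of a variety of periodic matrix product states on qubits, with any prescribed bond dimension $m\geq 9$. These varieties can only be cut out by equations of exponential degree, and membership in them is NP-hard. The same holds for the orbit closure of the matrix multiplication tensor. The degree bound extends to every graph with a long induced cycle. Finally, we show that a limit of periodic matrix product states of bond dimension $m$ may require bond dimension $\binom{m-1}{2}$, so the known quadratic upper bound has the correct order.
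\end{abstract}

\maketitle

\section{Introduction}

A tensor network assembles a large tensor from small ones, placed at the vertices of a graph and contracted along its edges. Networks on cycles and lattices, known as periodic matrix product states (or tensor rings) and PEPS, are standard tools of many-body physics and of numerical multilinear algebra. If the graph has a cycle, the set of tensors obtained with given bond dimensions need not be closed \cite{LQY12}. Its closure is the \emph{tensor network variety} studied in \cite{BDG23}. Two basic questions about this variety are how to recognize its points, and how much bond dimension is needed to represent them exactly.

On trees both questions have simple answers. The set is closed and its ideal is generated by minors of flattenings \cite{HPSS26}. So a bound on the bond dimensions gives a bound on the degree of the equations, whatever the size of the tree. Draisma and Kuttler \cite{DK14} proved that tensors of bounded border rank are also cut out in a degree independent of the number of factors.

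Much less is known in the presence of cycles. Bernardi and Gesmundo \cite{BG26} treat the triangle with one physical dimension equal to $2$, where tensors are pencils of matrices. They find a normal form for the general point, and they describe the variety by the way a pencil meets a determinantal variety. They also obtain equations of degree $24$ in one case with physical dimensions $(3,3,3)$.

One might hope for descriptions of this kind for larger physical dimensions and for longer cycles. We show that both directions lead to varieties of arbitrary complexity. Consider
\[
\calT_{m,a}=\TNS^{\Delta}_{(m,a,m),(3,am,am)}
\qquad\text{and}\qquad
\calR_{m,d}=\TNS^{C_d}_{m,2}.
\]
The first is the triangular variety of \cite[Section 3.1]{BG26}, with pencils replaced by nets of matrices. The second is the variety of the cycle on $d$ vertices, with all bond dimensions $m$ and all physical dimensions $2$.

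We say that $Y\subseteq\bbC^k$ is a \emph{linear section} of a variety $Z\subseteq V$ if $Y=\iota^{-1}(Z)$, as a set, for an injective affine-linear map $\iota:\bbC^k\to V$. We write $D(Z)$ for the least integer such that $Z$ is the zero set of polynomials of degree at most $D(Z)$.

\begin{theorem}\label{thm:main}
The following holds.
\begin{enumerate}[leftmargin=*]
\item \underline{Universality}. Let $Y\subseteq \bbC^k$ be an algebraic set. For every $a\geq2$, it is a linear section of $\calT_{m,a}$ for all large $m$. For every $m\geq 9$, it is a linear section of $\calR_{m,d}$ for all large $d$.
\item \underline{Equations}. We have
\begin{align*}
D(\calT_{m,a})&\geq 2^{\lfloor m/36\rfloor-1} &&\text{if } a\geq 2 \text{ and } m\geq 36,\\
D(\calR_{m,d})&\geq 2^{\lfloor d/(6m+12)\rfloor-1} &&\text{if } m\geq 9 \text{ and } d\geq 6m+12.
\end{align*}
\item \underline{Membership}. It is NP-hard to decide whether an integer tensor belongs to $\calT_{m,a}$, both for each fixed $a\geq 2$ and for $a=m$. For each fixed $m\geq 9$, it is NP-hard to decide membership in $\calR_{m,d}$ of a tensor given as a matrix product state with open boundary conditions, bond dimension $m^2$ and integer entries.
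\end{enumerate}
\end{theorem}

The theorem remains true for all larger physical dimensions. It shows that the theorem of Draisma and Kuttler has no analog for tensor rings: at fixed bond dimension, $\dim\calR_{m,d}$ is linear in $d$ but the degree of the equations is exponential. The bound is optimal up to a logarithmic factor in the exponent, see Remark~\ref{rmk:upper}. We have not optimized the constants, and we do not know what happens on rings of bond dimension $2\leq m\leq 8$.

We turn to the second question. Every point of $\calR_{m,d}$ has an exact representation of bond dimension $m^2$, see \cite[Proposition 4]{CGSW21} and \cite[Section 1]{BIM+20}. The lower bounds in these works are far from $m^2$. There is a tensor on the triangle with bond dimension $3$ and border bond dimension $2$ \cite{CLVW20}, and the examples of \cite{BIM+20} have a ratio of at most $2$. The unbounded ratios of \cite{CGSW21} concern only translation invariant representations.

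\begin{theorem}\label{thm:gap}
Let $m\geq 3$, $N=\binom{m-1}{2}$ and $d\geq 2N^{2N}$. There is a tensor in $\calR_{m,d}$, with entries $0$ and $1$, such that each of its exact representations on the cycle has a bond of dimension at least $N$.
\end{theorem}

These results have the following consequences.
\begin{itemize}[leftmargin=*]
\item The orbit closure of the $m\times m$ matrix multiplication tensor requires equations of degree $2^{\Omega(m)}$, and membership in it is NP-hard (Corollary~\ref{cor:mamu}). Orbit closure membership was shown to be NP-hard in \cite{BIL+21}, for tensors defining minrank varieties.
\item PEPS varieties of fixed bond dimension $m\geq 9$ and physical dimension $m^4$ require equations of degree exponential in the number of sites (Corollary~\ref{cor:peps}).
\item For every $m\geq 2$, some limits of PEPS of bond dimension $m$ on a cylinder require bond dimension $m^2$ (Corollary~\ref{cor:cylinder}).
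\end{itemize}

The proof of Theorem~\ref{thm:main} rests on the fact that one family of matrices can have different limits in different gauges. An edge of the cycle can be used to place two such limits side by side in a single tensor. We fix one of them in such a way that the family exists exactly when the other preserves a system of lines. Two known ideas enter here. The relation between one-parameter limits and filtrations by subrepresentations is standard, see \cite{Kin94}. The encoding of polynomial conditions by lines preserved by linear maps comes from Reineke's theorem on quiver Grassmannians \cite{Rei13}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes the notation, introduces the problems that we encode, and gives a necessary condition for membership. Theorem~\ref{thm:main} is proved for the triangle in Section~\ref{sec:triangle} and for rings in Section~\ref{sec:ring}. Section~\ref{sec:graphs} treats other graphs. Section~\ref{sec:gap}, which can be read independently, proves Theorem~\ref{thm:gap}.

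\section{Preliminaries}\label{sec:prelim}

We work over $\bbC$. A tensor is regarded as a function of its indices, which start at $0$. We write $I$ for an identity map and $E_{kl}$ for a matrix unit.

\subsection{Tensor network varieties}
Let $\Gamma$ be a simple graph with bond dimensions $\bfm=(m_e)$ and physical dimensions $\bfn=(n_v)$. At each vertex $v$, place a tensor with one index of size $n_v$ and one index of size $m_e$ for each edge $e\ni v$. Contracting along the edges gives a tensor in $\bigotimes_v\bbC^{n_v}$, which we call an \emph{exact state}. The variety $\TNS^\Gamma_{\bfm,\bfn}$ is the closure of the set of exact states. This set is constructible, so its Zariski and Euclidean closures agree.

On a cycle, the exact states are the tensors
\begin{equation}\label{eq:ring}
T(x_1,\dots,x_d)=\tr\bigl(B_d(x_d)\cdots B_1(x_1)\bigr),
\end{equation}
where the sizes of the matrices $B_p(x)$ are the bond dimensions. We also call the vertices of a cycle \emph{sites}. For the triangle $\Delta$ with vertices $0,1,2$, we write $\bfm=(m_{01},m_{12},m_{02})$. Thus $\calT_{m,a}$ is the closure of the set of triples
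\[
\bigl(G\,(B_i\otimes I_a)\,H\bigr)_{i=0,1,2},\qquad B_i\in\bbC^{m\times m},\quad G,H\in \bbC^{am\times am}.
\]

Linear maps on the physical spaces send exact states to exact states. Hence the variety with smaller physical dimensions is a linear section of the one with larger physical dimensions. Similarly, grouping consecutive sites of a cycle sends its variety into the variety of a shorter cycle.

If $Y$ is a linear section of $Z$, then $D(Z)\geq D(Y)$. A set $Y$ of $N\geq1$ points in $\bbC$ has $D(Y)=N$. All our degree bounds come from these two observations.

\subsection{Incidence programs}

\begin{definition}
An \emph{incidence program} $\calP$ of length $L$ consists of $3\times3$ matrices $f_{j,1},f_{j,2},f_{j,3}$ for $j=1,\dots,L$, and of numbers $s_1,\dots,s_{L-1}\in\{1,2\}$. A \emph{solution} is a sequence of pairs of lines $(z_j,u_j)$ through the origin of $\bbC^3$ such that
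\begin{itemize}
\item $f_{j,i}\,z_j\subseteq u_j$ for all $i,j$;
\item $u_{j+1}=u_j$ if $s_j=1$, and $z_{j+1}=z_j$ if $s_j=2$.
\end{itemize}
A \emph{family} of programs $\calP(\theta)$, $\theta\in\bbC^k$, has fixed $L$ and $s_j$, and its tuple of matrices is an injective affine-linear function of $\theta$.
\end{definition}

We think of $j$ as a step. Between two steps, one of the two lines is \emph{renewed} and the other is kept.

\begin{lemma}\label{lem:programs}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item For every algebraic set $Y\subseteq \bbC^k$ there is a family such that $\calP(\theta)$ has a solution if and only if $\theta\in Y$.
\item For $\kappa_1,\dots,\kappa_k\in\bbC$ there is a family of length $3k+2$, with $\theta\in\bbC$, such that $\calP(\theta)$ has a solution if and only if $\theta=\sum_{i\in A}\kappa_i$ for some $A\subseteq\{1,\dots,k\}$. Its matrices have entries among $0,1,\theta,-\kappa_1,\dots,-\kappa_k$.
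\end{enumerate}
\end{lemma}

\begin{proof}
We concatenate three kinds of blocks. Each block starts by renewing $z$ and keeping $u$. Matrices that are not mentioned are zero, and $(\zeta_1,\zeta_2,\zeta_3)$ is a generator of $z$.

\emph{Test}$(y)$, for $0\ne y\in\bbC^3$, is one step with the three maps $\zeta\mapsto\zeta_iy$. It can be satisfied exactly when $u=\langle y\rangle$.

\emph{Apply}$(M)$ has two steps. The first has the matrix $I$, which forces $z=u$. The second renews $u$ and has the matrix $M$. If $Mu\neq0$, the effect is to replace $u$ by $Mu$.

\emph{Choose}$(\kappa)$ has three steps, and is used when $u=\langle(\sigma,0,1)\rangle$. The first step has the map $\zeta\mapsto(\zeta_1,0,\zeta_3)$, which imposes $\zeta_1=\sigma\zeta_3$. The second renews $u$ and has the maps $\zeta\mapsto(\zeta_2,\zeta_3,0)$ and $\zeta\mapsto(\zeta_2,\zeta_2,0)$. It can be satisfied exactly when $\zeta_2(\zeta_2-\zeta_3)=0$. Together these conditions say that $z$ is spanned by $(\sigma,0,1)$ or by $(\sigma,1,1)$. The third step renews $u$ and has the map $\zeta\mapsto(\zeta_1-\kappa\zeta_2,0,\zeta_3)$. The effect is to replace $\sigma$ by either $\sigma$ or $\sigma-\kappa$.

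For (2), take \emph{Test}$(\theta,0,1)$, then \emph{Choose}$(\kappa_i)$ for $i=1,\dots,k$, then \emph{Test}$(0,0,1)$.

For (1), start with \emph{Test}$(0,0,1)$. The following maps on vectors $(\sigma,\mu,1)$ are restrictions of linear maps of $\bbC^3$, so they can be performed by \emph{Apply}:
\[
(\sigma,\mu,1)\mapsto(\sigma,1,1),\qquad
(\sigma,\mu,1)\mapsto(\sigma,\theta_i\mu,1),\qquad
(\sigma,\mu,1)\mapsto(\sigma+\kappa\mu,0,1).
\]
First apply the second map once for each $i$. This does not change $u$, and it makes the dependence on $\theta$ injective. Now let $p$ be a polynomial. By building its monomials in $\mu$ and adding their multiples to $\sigma$, the three maps take $(0,0,1)$ to $(p(\theta),0,1)$. Do this for each of finitely many equations of $Y$, and follow each of them by \emph{Test}$(0,0,1)$.
\end{proof}

\subsection{Limits of tensor rings}

Let $S$ be a space of dimension $am$. Consider a tensor
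\begin{equation}\label{eq:train}
T(x_0,\dots,x_{K+1})=\omega(x_{K+1})\,A_K(x_K)\cdots A_1(x_1)\,\xi(x_0),
\end{equation}
with $\xi(x)\in S$, $A_j(x)\in\End(S)$ and $\omega(x)\in S^*$. We call this expression \emph{full} if, for every $j=0,\dots,K$, the vectors $A_j(x_j)\cdots A_1(x_1)\xi(x_0)$ span $S$ and the covectors $\omega(x_{K+1})A_K(x_K)\cdots A_{j+1}(x_{j+1})$ span $S^*$.

The next result is our only tool for proving that a tensor lies outside a tensor network variety. Its first step is a form of the uniqueness of minimal open boundary representations, which underlies Nisan's theorem \cite{Nis91}.

\begin{proposition}\label{prop:subspaces}
Let \eqref{eq:train} be full. Suppose that $T$ lies in the variety of the cycle on $0,\dots,K+1$, with bond dimension $a$ between $K+1$ and $0$, and $m$ on the other edges. Suppose that $A_1(0)=I$, and that some $A_1(x)$ is diagonalizable and has an eigenspace of dimension $a$. Let $y\neq0$ be a vector of this eigenspace. Then there are subspaces $U_0,\dots,U_K\subseteq S$ of dimension $m$ such that:
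\begin{enumerate}[leftmargin=*]
\item $y\in U_0$, and $A_j(x)U_{j-1}\subseteq U_j$ for all $j$ and $x$;
\item if $A_j(0)=I$, then $U_{j-1}=U_j$, and $\dim\pi U_j=\rank(\pi)/a$ for every eigenprojection $\pi$ of every diagonalizable $A_j(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_\nu\to T$ be a sequence of exact states. Identify $\Hom(\bbC^a,\bbC^m)$ with $\bbC^m\otimes\bbC^a$. Then \eqref{eq:ring} expresses $T_\nu$ in the form \eqref{eq:train} on the space $\bbC^m\otimes\bbC^a$, with operators $B_{j,\nu}(x)\otimes I_a$ in place of $A_j(x)$.

\medskip\noindent\textbf{Step 1: Convergence after a change of gauge.}
For each $j$, choose $am$ words $(x_0,\dots,x_j)$ whose vectors form a basis of $S$, and $am$ words $(x_{j+1},\dots,x_{K+1})$ whose covectors form a basis of $S^*$. Let $P_j$ have these vectors as columns and let $Q_j$ have these covectors as rows. Let $P_{j,\nu}$ and $Q_{j,\nu}$ be the square matrices given by the same words for $T_\nu$.

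The entries of $Q_{j,\nu}P_{j,\nu}$ and of $Q_{j,\nu}(B_{j,\nu}(x)\otimes I_a)P_{j-1,\nu}$ are entries of $T_\nu$. So these matrices converge to $Q_jP_j$ and $Q_jA_j(x)P_{j-1}$. In particular, $P_{j,\nu}$ and $Q_{j,\nu}$ are invertible for large $\nu$. Setting $G_{j,\nu}=P_jP_{j,\nu}^{-1}$, we obtain
\begin{align*}
A_{j,\nu}(x)&:=G_{j,\nu}\,(B_{j,\nu}(x)\otimes I_a)\,G_{j-1,\nu}^{-1}\\
&\phantom{:}=P_j\,(Q_{j,\nu}P_{j,\nu})^{-1}\bigl[Q_{j,\nu}(B_{j,\nu}(x)\otimes I_a)P_{j-1,\nu}\bigr]P_{j-1}^{-1}\ \longrightarrow\ A_j(x).
\end{align*}

\medskip\noindent\textbf{Step 2: Spectral projections.}
Suppose that $A_j(0)=I$, and let $\pi$ be an eigenprojection of a diagonalizable $A_j(x)$. For large $\nu$, the matrix $B_{j,\nu}(0)$ is invertible, and
\[
A_{j,\nu}(0)^{-1}A_{j,\nu}(x)=G_{j-1,\nu}\bigl(B_{j,\nu}(0)^{-1}B_{j,\nu}(x)\otimes I_a\bigr)G_{j-1,\nu}^{-1}\longrightarrow A_j(x).
\]
Integrate the resolvent of the left-hand side along a small circle around the eigenvalue of $\pi$. This gives projections
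\[
\pi_\nu=G_{j-1,\nu}\,(p_\nu\otimes I_a)\,G_{j-1,\nu}^{-1}\longrightarrow\pi,
\]
where $p_\nu$ is a projection of $\bbC^m$. Comparing traces, $\rank p_\nu=\rank(\pi)/a$ for large $\nu$.

\medskip\noindent\textbf{Step 3: The subspaces.}
Apply Step 2 to the eigenspace containing $y$. Here $p_\nu$ has rank one, so $\pi_\nu y=G_{0,\nu}(w_\nu\otimes\lambda_\nu)$ for some $w_\nu\in\bbC^m$ and $\lambda_\nu\in\bbC^a$. Since $\pi_\nu y\to y$, we have $\lambda_\nu\ne0$ for large $\nu$. Set $U_{j,\nu}=G_{j,\nu}(\bbC^m\otimes\lambda_\nu)$. After passing to a subsequence, each $U_{j,\nu}$ converges to a point $U_j$ of the Grassmannian.

We have $\pi_\nu y\in U_{0,\nu}$ and $A_{j,\nu}(x)U_{j-1,\nu}\subseteq U_{j,\nu}$, which gives (1) in the limit. If $A_j(0)=I$, then (1) implies $U_{j-1}=U_j$. Each $\pi_\nu$ of Step 2 preserves $U_{j-1,\nu}$ and has trace $\rank p_\nu$ on it. Hence $\pi$ preserves $U_{j-1}$ and has trace $\rank(\pi)/a$ on it. This trace is $\dim\pi U_{j-1}$, which proves (2).
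\end{proof}

\section{Triangular networks and nets of matrices}\label{sec:triangle}

\subsection{Two limits of one family}\label{subsec:gadget}

Let $a\geq2$, $r\geq1$ and $m\geq 3r+1$. Decompose $W=\bbC^m$ as
\[
W=N_0\oplus\langle c\rangle\oplus N_1\oplus\cdots\oplus N_r .
\]
Here $\dim N_0=m-3r-1$, and for $v\geq1$ the space $N_v$ is a copy of $\bbC^3$ with basis $e_{v,1},e_{v,2},e_{v,3}$. We call $N_1,\dots,N_r$ the \emph{registers}. A linear map between two registers is regarded as an endomorphism of $W$ that vanishes on the other summands.

Define $X,J\in\End(W)$ as follows. The map $X$ is the scalar $-1$ on $N_0$, $0$ on $\langle c\rangle$, and $v$ on the register $N_v$. The map $J$ vanishes on $N_0$, and
\[
Je_{v,1}=c,\qquad Jc=\sum_{v=1}^r e_{v,2},\qquad Je_{v,2}=e_{v,3},\qquad Je_{v,3}=0.
\]
Fix a basis of $N_0$ with arbitrary integer weights, and give the other basis vectors of $W$ the weights
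\[
\wt(c)=0,\qquad \wt(e_{v,1})=v,\qquad \wt(e_{v,2})=2(v-r)-1,\qquad \wt(e_{v,3})=2(v-r)-2 .
\]
An endomorphism \emph{raises weights} if it sends each basis vector into the span of the basis vectors of strictly larger weight. The term \emph{lowers weights} is defined in the same way. Note that $J$ lowers weights.

Given lines $\ell_v\subseteq N_v$ for $v=1,\dots,r$, choose $h\in\mathrm{GL}(W)$ that is the identity on $N_0\oplus\langle c\rangle$, preserves each register, and sends $\ell_v$ to $\langle e_{v,1}\rangle$. For $\eps\ne0$, let $\Lambda$ multiply each basis vector $w$ by $\eps^{\wt(w)}$, and set $g=\Lambda h$. Then $g$ commutes with $X$.

\begin{lemma}\label{lem:limits}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $hPh^{-1}$ raises weights and $Q$ lowers weights, then $B=P+g^{-1}Qg$ satisfies $B\to P$ and $gBg^{-1}\to Q$ as $\eps\to0$.
\item If $1\leq v<v'$ and $f:N_v\to N_{v'}$ sends $\ell_v$ into $\ell_{v'}$, then $hfh^{-1}$ raises weights.
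\end{enumerate}
\end{lemma}

\begin{proof}
Each nonzero entry of $\Lambda(hPh^{-1})\Lambda^{-1}$ and of $\Lambda^{-1}Q\Lambda$ is a constant times a positive power of $\eps$. So $gPg^{-1}\to0$ and $g^{-1}Qg\to0$, which gives (1). In (2), the map $hfh^{-1}$ sends $e_{v,1}$ into $\langle e_{v',1}\rangle$. The vectors $e_{v,2}$ and $e_{v,3}$ have smaller weight than every basis vector of $N_{v'}$.
\end{proof}

Now let $S=W\otimes\bbC^a$, and write $S=S'\oplus S''$ with $S'=W\otimes\bbC^{a-1}$ and $S''=W$. For $w\in W$, let $w''$ be its copy in $S''$. For $P,Q\in\End(W)$, set
\[
(P\mid Q)=(P\otimes I_{a-1})\oplus Q\in\End(S).
\]
Let $\pi_c$ and $\pi_v$ be the eigenprojections of $(X\mid X)$ corresponding to $\langle c\rangle$ and to $N_v$. They have ranks $a$ and $3a$ for $v\geq 1$. Fix a vector $y$ in the image of $\pi_c$ whose components in $S'$ and in $S''$ are both nonzero.

\begin{lemma}\label{lem:lines}
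Let $U\subseteq S$ be a subspace stable under $(X\mid X)$ and $(0\mid J)$. Suppose that $\pi_cU=\langle y\rangle$ and $\dim\pi_vU=3$ for $v=1,\dots,r$. Then $L_v=\pi_vU\cap S'$ is a line in $N_v\otimes\bbC^{a-1}$. If $U$ is also stable under $(f\mid0)$ for a map $f:N_v\to N_{v'}$, then $(f\otimes I_{a-1})L_v\subseteq L_{v'}$.
\end{lemma}

\begin{proof}
The projections are polynomials in $(X\mid X)$, so they preserve $U$. The vector $\pi_v(0\mid J)y$ is a nonzero multiple of $e_{v,2}''$. Hence $e''_{v,2}\in U$, and applying $(0\mid J)$ gives $e''_{v,3}\in U$.

Let $x\in\pi_vU$ have coefficient $\beta$ on $e''_{v,1}$. Then $\beta c''=\pi_c(0\mid J)x\in\langle y\rangle$. Since $y$ has a nonzero component in $S'$, we get $\beta=0$. Therefore $\pi_vU=L_v\oplus\langle e''_{v,2},e''_{v,3}\rangle$, and $L_v$ is a line. For the last statement, the space $(f\mid0)L_v$ is contained in $U$ and in $N_{v'}\otimes\bbC^{a-1}$.
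\end{proof}

We will pass from the lines $L_v$ to lines in $\bbC^3$ in the following way. Given finitely many lines $L\subseteq\bbC^3\otimes\bbC^{a-1}$, a general linear form $\varphi$ on $\bbC^{a-1}$ satisfies $(I\otimes\varphi)L\ne0$ for all of them. Every inclusion $(f\otimes I_{a-1})L\subseteq L'$ then gives
\begin{equation}\label{eq:descent}
f\bigl((I\otimes\varphi)L\bigr)\subseteq(I\otimes\varphi)L'.
\end{equation}

\subsection{The net of an incidence program}

\begin{theorem}\label{thm:triangle}
Let $a\geq2$ and $m\geq 12L+4$. To every incidence program $\calP$ of length $L$ one can associate a tensor $T_\calP\in\bbC^3\otimes\bbC^{am}\otimes\bbC^{am}$ such that $T_\calP\in\calT_{m,a}$ if and only if $\calP$ has a solution. For fixed $s_1,\dots,s_{L-1}$, the tensor $T_\calP$ is an injective affine-linear function of the matrices of $\calP$.
\end{theorem}

\begin{proof}
Take one register for each maximal run of steps in which $z$ is kept, one for each pair $(j,i)$, and one for each maximal run in which $u$ is kept. Number them in this order. There are $L+1$ runs in total, so $r=4L+1$ and $m\geq 3r+1$.

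For each $(j,i)$, consider two maps. The first is $f_{j,i}$, from the register of $z_j$ to the register $(j,i)$. The second is the identity, from the register $(j,i)$ to the register of $u_j$. We call these maps \emph{arrows}. Each arrow goes from a register to a later one, and two registers are joined by at most one arrow. A solution of $\calP$ is the same as a choice of lines $\ell_v\subseteq N_v$ such that each arrow sends the line of its source into the line of its target.

Let $F\in\End(W)$ be the sum of the arrows, and define
\[
T_\calP=\bigl(I,\ (X\mid X),\ (F\mid J)\bigr).
\]
The last assertion of the theorem is clear.

Suppose that $\calP$ has a solution, and define $h$ and $g$ from the corresponding lines. By Lemma~\ref{lem:limits}, the matrix $B=F+g^{-1}Jg$ satisfies $B\to F$ and $gBg^{-1}\to J$. Conjugating the triple $(I,X\otimes I_a,B\otimes I_a)$ by $(I\mid g)$ gives the exact state
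\[
\bigl(I,\ (X\mid X),\ (B\mid gBg^{-1})\bigr),
\]
which converges to $T_\calP$.

Conversely, suppose that $T_\calP\in\calT_{m,a}$. It has the form \eqref{eq:train} with $K=1$, where $\xi$ and $\omega$ run through dual bases of $S$ and $S^*$. This expression is full because $A_1(0)=I$. Proposition~\ref{prop:subspaces} gives a subspace $U\ni y$, stable under $(X\mid X)$ and $(F\mid J)$, with $\dim\pi_cU=1$ and $\dim\pi_vU=3$ for every register.

The subspace $U$ is stable under each block of $(F\mid J)$ with respect to the eigenprojections of $(X\mid X)$. A nonzero block between two distinct registers is $(f\mid 0)$ for a single arrow $f$, and the remaining blocks add up to $(0\mid J)$. So Lemma~\ref{lem:lines} applies to every arrow, and \eqref{eq:descent} gives a solution of $\calP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the triangle]
Universality follows from Theorem~\ref{thm:triangle} and Lemma~\ref{lem:programs}(1).

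Let $k=\lfloor m/36\rfloor-1$, so that $m\geq12(3k+2)+4$. Lemma~\ref{lem:programs}(2) with $\kappa_i=2^{i-1}$ shows that $\{0,1,\dots,2^k-1\}$ is a linear section of $\calT_{m,a}$. Hence $D(\calT_{m,a})\geq2^k$.

Finally, let $\kappa_1,\dots,\kappa_k,\theta$ be integers, and take $m=36k+28$. The tensor $T_{\calP(\theta)}$ has integer entries, and it can be written down in polynomial time if $a$ is fixed or $a=m$. It lies in $\calT_{m,a}$ if and only if $\theta$ is a subset sum of the $\kappa_i$. The subset sum problem is NP-complete \cite{Kar72}.
\end{proof}

The variety $\TNS^\Delta_{(m,m,m),(m^2,m^2,m^2)}$ is the closure of the $\mathrm{GL}_{m^2}^{\times3}$-orbit of the $m\times m$ matrix multiplication tensor. For $m\geq2$ it has $\calT_{m,m}$ as a linear section. The threshold for $m$ in Theorem~\ref{thm:triangle} does not depend on $a$, so we obtain the following.

\begin{corollary}\label{cor:mamu}
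Every algebraic set is a linear section of the orbit closure of the $m\times m$ matrix multiplication tensor, for all large $m$. For $m\geq36$, this orbit closure is not the zero set of polynomials of degree less than $2^{\lfloor m/36\rfloor-1}$. It is NP-hard to decide whether a tensor is a degeneration of matrix multiplication of a given size.
\end{corollary}

\section{Rings of qubits}\label{sec:ring}

On the triangle, all the lines of a solution are present at the same time, so the bond dimension grows with the program. On a long cycle we can run the program one step at a time and reuse two registers.

\begin{theorem}\label{thm:ring}
Let $m\geq9$ and $d\geq(L+1)(2m+4)$. To every incidence program $\calP$ of length $L$ one can associate a tensor $T_\calP\in(\bbC^2)^{\otimes d}$ such that $T_\calP\in\calR_{m,d}$ if and only if $\calP$ has a solution. For fixed $s_1,\dots,s_{L-1}$, the tensor $T_\calP$ is an injective affine-linear function of the matrices of $\calP$.
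\end{theorem}

\begin{proof}
We first define the tensor and check its dependence on $\calP$. Then we prove the two implications.

\medskip\noindent\textbf{Setup and notation.}
Use Section~\ref{subsec:gadget} with $r=2$ and $a=m$. The register $N_1$ will hold $z_j$ and the register $N_2$ will hold $u_j$, so we regard $f_{j,i}$ as a map $N_1\to N_2$. We have $\dim N_0=m-7\geq2$. Give two basis vectors $b,t\in N_0$ the weights $-5$ and $3$, and give the other basis vectors of $N_0$ weight $0$. Then $b$ is the only basis vector of $W$ of least weight, and $t$ is the only one of greatest weight. Order the basis of $W$ so that $b$ is first and $t$ is last. Matrix units on $W$ and the covectors $b^*,t^*$ refer to this basis.

Write $S=W^{(1)}\oplus\cdots\oplus W^{(m)}$ with $S''=W^{(m)}$. Let $\xi_s\in W^{(s)}$ be the copy of $b$ if $s<m$, and the copy of $t$ if $s=m$. Let $\omega_s\in (W^{(s)})^*$ be the copy of $t^*$ if $s<m$, and the copy of $b^*$ if $s=m$. We define
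\begin{equation}\label{eq:TP}
T_\calP(x_1,\dots,x_d)=\Bigl(\sum_s\omega_s\Bigr)A_d(x_d)\cdots A_1(x_1)\Bigl(\sum_s\xi_s\Bigr),
\end{equation}
for the following operators $A_p(0),A_p(1)\in\End(S)$. We take $A_p(0)=I$ unless stated otherwise.

The first $m$ sites and the last $m$ sites are \emph{selecting} sites. At the $s$-th site of either group, $A_p(1)$ is the projection onto $W^{(s)}$. Between the two groups, for each step $j=1,\dots,L$ in turn, there are:
\begin{itemize}[leftmargin=*]
\item $m-1$ \emph{opening} sites, with $A_p(1)=(E_{k+1,1}\mid E_{k,m})$ for $k=1,\dots,m-1$;
\item five \emph{testing} sites, where $A_p(1)$ is, in order,
\[
(X\mid X),\quad(0\mid J),\quad(f_{j,1}\mid0),\quad(f_{j,2}\mid0),\quad(f_{j,3}\mid0);
\]
\item $m-1$ \emph{closing} sites, with $A_p(1)=(E_{m,k}\mid E_{1,k+1})$ for $k=1,\dots,m-1$;
\item if $j<L$, one \emph{renewal} site, with $A_p(0)=I-\pi_{s_j}$ and $A_p(1)=0$.
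\end{itemize}
This uses $2m+L(2m+4)-1\leq d$ sites. The remaining sites are placed at the beginning of step $1$ and have $A_p(1)=0$.

Write a word as $(\bfy,\bfx,\bfy')$, where $\bfy,\bfy'\in\{0,1\}^m$ are the letters at the selecting sites. The product of the operators along $\bfx$ has the form $(A'(\bfx)\mid A''(\bfx))$. Let $\sigma_s(\bfy)$ be $1$ if $\bfy$ is zero or the $s$-th unit vector, and $0$ otherwise. Then
\begin{equation}\label{eq:TP2}
T_\calP(\bfy,\bfx,\bfy')=\sum_{s<m}\sigma_s(\bfy)\sigma_s(\bfy')\;t^*A'(\bfx)\,b\;+\;\sigma_m(\bfy)\sigma_m(\bfy')\;b^*A''(\bfx)\,t .
\end{equation}

\medskip\noindent\textbf{Step 1: Dependence on the program.}
The matrices $f_{j,i}$ occur only in $A'(\bfx)$. The subspace $N_2\oplus\langle t\rangle$ is preserved by every factor of $A'(\bfx)$. It contains the image of each $f_{j,i}$ and is contained in the kernel of each $f_{j,i}$. So $A'(\bfx)=0$ whenever two of these matrices occur in it, and $T_\calP$ is affine-linear in them.

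Every entry of $f_{j,i}$ is an entry of $T_\calP$. To obtain it, take $\bfy=\bfy'=(1,0,\dots,0)$, and let $\bfx$ have a letter $1$ only at the site of $f_{j,i}$ and at a suitable opening site and closing site of step $j$. This proves injectivity.

\medskip\noindent\textbf{Step 2: A solution gives a degeneration.}
Let $(z_j,u_j)$ be a solution. For each $j$, choose $h_j$ as in Section~\ref{subsec:gadget} for the lines $\ell_1=z_j$ and $\ell_2=u_j$. We do this so that $h_{j+1}$ and $h_j$ agree on the register that is kept. Set $g_j=\Lambda h_j$.

Consider a site of step $j$ with $A_p(0)=I$ and $A_p(1)=(P\mid Q)$, other than the first testing site. We claim that $h_jPh_j^{-1}$ raises weights and $Q$ lowers weights. At the testing sites, this follows from Lemma~\ref{lem:limits}(2) and the definition of $J$. At the opening and closing sites, it holds because $b$ and $t$ have the extreme weights, and $h_j$ fixes $b$, $t$, $b^*$ and $t^*$. At all these sites, set
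\[
B_p(0)=I,\qquad B_p(1)=P+g_j^{-1}Qg_j .
\]
At the first testing site, set $B_p(0)=I$ and $B_p(1)=X$. At the renewal site, set $B_p(1)=0$, and let $B_p(0)$ be the projection of $W$ that kills $N_{s_j}$ and fixes the other summands. By the choice of the $h_j$, this projection satisfies $g_{j+1}B_p(0)g_j^{-1}=B_p(0)$.

Let $B(\bfx)$ be the product of these matrices along $\bfx$. Applying Lemma~\ref{lem:limits}(1) to each factor, we obtain
\[
B(\bfx)\to A'(\bfx),\qquad g_L\,B(\bfx)\,g_1^{-1}\to A''(\bfx)\qquad\text{as }\eps\to0 .
\]
Let $\Xi:\bbC^m\to W$ have columns $b,\dots,b,g_1^{-1}t$. Let $\Omega:W\to\bbC^m$ have rows $t^*,\dots,t^*,b^*g_L$. At the $s$-th selecting site of either group, put the matrices $I$ and $E_{ss}$. The product along a group is then $\diag(\sigma_1(\bfy),\dots,\sigma_m(\bfy))$. After absorbing $\Xi$ and $\Omega$ into adjacent sites,
\[
\tr\bigl(\diag(\sigma_s(\bfy'))\ \Omega\,B(\bfx)\,\Xi\ \diag(\sigma_s(\bfy))\bigr)
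\]
is an exact state of bond dimension $m$. It converges to \eqref{eq:TP2}, so $T_\calP\in\calR_{m,d}$.

\medskip\noindent\textbf{Step 3: A degeneration gives a solution.}
Suppose that $T_\calP\in\calR_{m,d}$. Group the five testing sites of each step into one site. Group also each maximal interval of the other sites in $\{1,\dots,d\}$ into one site. This puts \eqref{eq:TP} in the form \eqref{eq:train} with $K=2L-1$. The index $0$ at a grouped site stands for the word of zeros.

This expression is full. Indeed, the first selecting group produces each vector $\xi_s$, and every $A_p(0)$ fixes these vectors. A single letter $1$ at an opening site of step $j$ then produces any other basis vector of $W^{(s)}$. Hence the vectors span $S$ just before the testing sites of step $j$. They also span $S$ just after them, because the word of zeros acts there as $I$. The same argument, with the covectors $\omega_s$ and the closing sites, shows that the covectors span $S^*$ at both places.

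Apply Proposition~\ref{prop:subspaces} to the vector $y$ of Section~\ref{subsec:gadget}. For each step $j$ it gives a subspace $U^j$, stable under the five testing operators of that step, such that
\[
\dim\pi_cU^j=1,\qquad\dim\pi_1U^j=\dim\pi_2U^j=3,\qquad y\in U^1 .
\]
The word of zeros between two consecutive testing groups gives
\[
(I-\pi_{s_j})\,U^j\subseteq U^{j+1}.
\]
It follows that $\pi_cU^j=\langle y\rangle$ for all $j$. If $N_v$ is the register kept after step $j$, it also follows that $\pi_vU^j\subseteq\pi_vU^{j+1}$, and these spaces are equal because both have dimension $3$.

By Lemma~\ref{lem:lines}, each $L^j_v=\pi_vU^j\cap S'$ is a line, and $(f_{j,i}\otimes I_{m-1})L_1^j\subseteq L_2^j$. Moreover, $L_v^{j}=L_v^{j+1}$ for the register that is kept. Choose one linear form $\varphi$ for all these lines. By \eqref{eq:descent}, the lines $z_j=(I\otimes\varphi)L_1^j$ and $u_j=(I\otimes\varphi)L^j_2$ are a solution of $\calP$.
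\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for rings]
Universality follows from Theorem~\ref{thm:ring} and Lemma~\ref{lem:programs}(1).

Let $k=\lfloor d/(6m+12)\rfloor-1$, so that $d\geq(3k+3)(2m+4)$. Lemma~\ref{lem:programs}(2) with $\kappa_i=2^{i-1}$ shows that a set of $2^k$ points of $\bbC$ is a linear section of $\calR_{m,d}$. This gives the degree bound.

Finally, \eqref{eq:TP} presents $T_\calP$ as a matrix product state with open boundary conditions and bond dimension $m^2$. For an instance of subset sum, this presentation has integer entries and can be written down in polynomial time.
\end{proof}

\begin{remark}\label{rmk:upper}
An irreducible variety $Z$ satisfies $D(Z)\leq\deg Z$ \cite[Proposition 3]{Hei83}. The variety $\calR_{m,d}$ is the closure of the image of a map of degree $d$ in $2dm^2$ variables, so B\'ezout's inequality gives $\deg\calR_{m,d}\leq d^{2dm^2}$. Thus, for fixed $m\geq9$, the quantity $\log D(\calR_{m,d})$ lies between constant multiples of $d$ and of $d\log d$.
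\end{remark}

\section{Extension to arbitrary graphs}\label{sec:graphs}

The edges leaving an induced cycle can be filled with identity maps, after which they are of no use to the cycle.

\begin{theorem}\label{thm:graphs}
Let $\Gamma$ be a graph with an induced cycle $C$ of length $d$. Let all bond dimensions be $m\geq2$, and let $n_v\geq m^{\deg v}$ for every vertex $v$. Then $\calR_{m,d}$ is a linear section of $\TNS^\Gamma_{m,\bfn}$.
\end{theorem}

\begin{proof}
Let $\partial C$ be the set of edges with exactly one endpoint on $C$, and let $H=\bigotimes_{e\in\partial C}\bbC^m$. Assign each factor of $H$ to the endpoint of its edge on $C$, and each factor of $H^*$ to the other endpoint. For $T\in(\bbC^2)^{\otimes d}$, set
\[
\widehat T=T\otimes I_H\in(\bbC^2)^{\otimes d}\otimes H\otimes H^* .
\]
This is a tensor on the vertices of $\Gamma$ with physical dimensions at most $m^{\deg v}$, and it suffices to work with these smaller dimensions. The map $T\mapsto\widehat T$ is linear and injective. If $T\in\calR_{m,d}$, then $\widehat T\in\TNS^\Gamma$: use the edges of $\partial C$ to carry $I_H$, and leave the edges disjoint from $C$ unused.

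Conversely, let $T\neq0$, and let $\widehat T$ be the limit of exact states $\Theta_\nu$ on $\Gamma$. Regard these tensors as linear maps $H\to(\bbC^2)^{\otimes d}\otimes H$. Cutting the network along $\partial C$ gives $\Theta_\nu=\Psi_\nu O_\nu$. Here $O_\nu\in\End(H)$ is the contraction of the local tensors off $C$, and $\Psi_\nu$ is the contraction of those on $C$. The limit map $\phi\mapsto T\otimes\phi$ is injective, so $O_\nu$ is invertible for large $\nu$.

Fix a nonzero decomposable tensor $w\in H$, and let $\phi_\nu$ be a unit vector proportional to $O_\nu^{-1}w$. We may assume that $\phi_\nu\to\phi\neq0$. The tensor $\Theta_\nu(\phi_\nu)$ is a multiple of $\Psi_\nu(w)$. It is an exact state on $C$ of bond dimension $m$, because $w$ is decomposable and $C$ has no chords. Hence $T\otimes\phi$ lies in the variety of $C$. Now contract the factors of $H$ with linear forms whose product takes the value $1$ on $\phi$. This shows that $T\in\calR_{m,d}$.
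\end{proof}

The $\ell\times\ell$ grid has an induced cycle of length $\ell^2/2-O(\ell)$. For instance, take the boundary of a comb whose spine, teeth and gaps have width two. Theorems~\ref{thm:main} and~\ref{thm:graphs} then give the following.

\begin{corollary}\label{cor:peps}
Fix $m\geq9$, and let $Z_\ell$ be the variety of PEPS on the $\ell\times\ell$ grid with bond dimension $m$ and physical dimension $m^4$. Then $D(Z_\ell)\geq2^{\Omega(\ell^2)}$, and every algebraic set is a linear section of $Z_\ell$ for all large $\ell$.
\end{corollary}

\section{Bond dimension on the boundary}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Fix $N\geq1$ and set $q=N^2$. Define words in parentheses by
\[
\mathsf w_1=(\,),\qquad \mathsf w_{k+1}=(\,\underbrace{\mathsf w_k\cdots\mathsf w_k}_{q\text{ times}}\,).
\]
The word $\mathsf w_N$ has length at most $2N^{2N}$. For $d\geq2N^{2N}$, we place it on the first sites of $C_d$. An \emph{arc} is a pair of matching parentheses. The arcs form a rooted tree with $N$ levels, in which each arc above the last level has $q$ children. Arcs of the same level span disjoint intervals.

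Let $\Theta_N\in(\bbC^2)^{\otimes d}$ take the value $1$ on each word whose letters $1$ are exactly the two ends of an arc, and the value $0$ on all other words. Theorem~\ref{thm:gap} is the combination of the next two propositions.

The last limit in the first proof is the one that approximates semiseparable matrices by matrices given by generators, see \cite{VVM05}. The second proof is a pumping argument. For another use of matrix semigroups in border complexity, see \cite{GLSW26}.

\begin{proposition}\label{prop:border}
If $N\leq\binom{m-1}{2}$, then $\Theta_N\in\calR_{m,d}$.
\end{proposition}

\begin{proof}
Assign to the $N$ levels distinct pairs $(s,j)$ with $1\leq s<j\leq m-1$. Let $\delta,\eta,\eps$ be nonzero parameters. If an arc of the level $(s,j)$ has ends $p<p'$, set
\[
Y_p=\eta^{-s}\eps^{-p}E_{js},\qquad Y_{p'}=\eps^{p}E_{sj}.
\]
Set $Y_p=0$ at the unused sites. Let $C=\diag(\eta,\eta^2,\dots,\eta^{m-1},\gamma)$, where $\gamma$ is chosen so that $\tr C=0$. Consider the exact state
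\[
\delta^{-2}\tr\bigl(C\,B_d(x_d)\cdots B_1(x_1)\bigr),\qquad B_p(0)=I,\quad B_p(1)=\delta Y_p .
\]
It vanishes on words with at most one letter $1$, and it is $O(\delta)$ on words with at least three. On the word with letters $1$ at $p<p'$, its value is $\tr(CY_{p'}Y_p)$. Let $\delta\to0$, so that only these values remain.

The trace vanishes unless $p$ and $p'$ are ends of arcs $\alpha$ and $\alpha'$ of the same level $(s,j)$, one being a left end and the other a right end. Write $p(\alpha)$ for the left end of $\alpha$. There are two cases.
\begin{itemize}[leftmargin=*]
\item If $p$ is a right end, the value is $\eta^{j-s}\eps^{p(\alpha)-p(\alpha')}$. It tends to $0$ as $\eta\to0$.
\item If $p$ is a left end, the value is $\eps^{p(\alpha')-p(\alpha)}$, and $p(\alpha')\geq p(\alpha)$. As $\eps\to0$, it tends to $1$ if $\alpha=\alpha'$ and to $0$ otherwise.
\end{itemize}
Letting first $\eta\to0$ and then $\eps\to0$, we obtain $\Theta_N$. Each of the three successive limits stays in the closed set $\calR_{m,d}$.
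\end{proof}

\begin{proposition}\label{prop:exact}
Every exact representation of $\Theta_N$ on $C_d$ has a bond of dimension at least $N$.
\end{proposition}

\begin{proof}
Suppose that all the bonds have dimension at most $M<N$. After padding with zeros and transposing, we have
\[
\Theta_N(x_1,\dots,x_d)=\tr\bigl(B_1(x_1)\cdots B_d(x_d)\bigr)
\]
for matrices of size $M\times M$. Write $Z_p=B_p(0)$ and $Y_p=B_p(1)$. All products below are taken from left to right.

For an arc $\alpha$, let $Z(\alpha)$ be the product of the $Z_p$ over the sites strictly between its ends, and let $\rho(\alpha)=\rank Z(\alpha)$. The entry of $\Theta_N$ given by $\alpha$ is nonzero, so $\rho(\alpha)\geq1$. If $\beta$ is a child of $\alpha$, then $Z(\beta)$ is a factor of $Z(\alpha)$, so $\rho(\beta)\geq\rho(\alpha)$.

We claim that every arc $\alpha$ above the last level has a child $\beta$ with $\rho(\beta)>\rho(\alpha)$. Descending from the root, we then find an arc with $\rho\geq N>M$, which is a contradiction.

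Suppose instead that all the children $\beta_1,\dots,\beta_q$ of $\alpha$, listed from left to right, have $\rho(\beta_i)=\rho(\alpha)=:\rho$. Let $p_i<p_i'$ be the ends of $\beta_i$. Factor $Z(\beta_i)=P_iQ_i$, where $P_i$ has size $M\times\rho$ and $Q_i$ has size $\rho\times M$. Define the $\rho\times\rho$ matrices
\[
G_i=Q_iZ_{p'_i}Z_{p_{i+1}}P_{i+1},\qquad i=1,\dots,q-1.
\]
The matrix $Z(\alpha)=Z_{p_1}P_1\,G_1\cdots G_{q-1}\,Q_qZ_{p'_q}$ has rank $\rho$, so every $G_i$ is invertible. Set
\[
U_i=\Bigl(\prod_{p<p_i}Z_p\Bigr)Y_{p_i}P_i\,(G_1\cdots G_{i-1})^{-1},\qquad
V_j=(G_1\cdots G_{j-1})\,Q_jY_{p'_j}\Bigl(\prod_{p>p'_j}Z_p\Bigr).
\]
For $i\leq j$, the number $\tr(U_iV_j)$ is the entry of $\Theta_N$ with letters $1$ exactly at $p_i$ and $p'_j$. It equals $1$ if $i=j$ and $0$ if $i<j$. So the $q\times q$ matrix $(\tr(U_iV_j))_{i,j}$ is triangular with unit diagonal, and the $U_i$ are linearly independent. They lie in a space of dimension $M\rho\leq M^2<q$. This contradiction proves the claim.
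\end{proof}

On a cylinder, the loss of a constant factor can be spread over the rows.

\begin{corollary}\label{cor:cylinder}
For every $m\geq2$ there is a cylindrical grid, and a limit of PEPS of bond dimension $m$ on it, whose exact representations all have a bond of dimension at least $m^2$.
\end{corollary}

\begin{proof}
Take $k$ rows, each a cycle of length $d$. Let $N=\binom{m^{k-1}}{2}$ and $d\geq 2N^{2N}$. Place $\Theta_N$ on the first row, with physical dimension $1$ on the other rows.

Repeat the proof of Proposition~\ref{prop:border} on the space $\bbC^m\otimes(\bbC^m)^{\otimes(k-1)}$. Number the basis of the second factor by $s=0,\dots,m^{k-1}-1$, written in base $m$, and assign to the levels the pairs $s<j$ in this range. Replace each matrix unit $E_{js}$ by $E_{11}\otimes E_{js}$, and take $C=(E_{11}-E_{22})\otimes\diag(\eta^s)_s$. The traces are computed as before. Each of the matrices $I$, $C$ and $Y_p$ is a tensor product of $k$ matrices of size $m$. So the tensor of each column is a sum of two products, and vertical bonds of dimension $2$ suffice. Hence $\Theta_N$ is a limit of PEPS of bond dimension $m$.

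Contracting the columns of an exact representation of bond dimension $M$ gives a ring of bond dimension $M^k$. By Proposition~\ref{prop:exact}, $M^k\geq N$. For large $k$ we have $N>(m^2-1)^k$, and therefore $M\geq m^2$.
\end{proof}

\end{document}
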